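\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3.3cm,right=3.3cm,bottom=2.3cm,top=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}
\def\AA{{\mathbb A}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\divisor}{div}

\title[Quartic sixfolds]{A short proof that very general quartic sixfolds\\ are not stably rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

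\begin{document}

\begin{abstract}
We give a short proof of Ottem's theorem that a very general quartic sixfold has no decomposition of the diagonal. We degenerate the quartic to a double cover of a quadric. On an affine open subset of the limit, one inequality between valuations and the reciprocity law for curves produce a nonzero class in the Chow group of zero-cycles.
\end{abstract}
\maketitle

\section{Introduction}
A variety is {\em stably rational} when its product with some projective space is birational to a projective space. The purpose of this note is to give a short proof of the following theorem of Ottem \cite{Ott}.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^7_\CC$ be a very general hypersurface of degree $4$. Then $X$ has no decomposition of the diagonal, and hence it is not stably rational.
\end{theorem}

The proof applies to every quartic whose coefficients are algebraically independent over $\QQ$. By a {\em decomposition of the diagonal} we mean a rational equivalence $\Delta_X\sim X\times\zeta+Z$ on $X\times X$, with $\zeta$ a zero-cycle of degree 1 and $Z$ supported on $D\times X$ for a closed subset $D\subsetneq X$. For smooth projective varieties, stable rationality implies that such a decomposition exists \cite[\S1]{CTP}, so only the first assertion needs proof.

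Voisin \cite{Voi} showed how to rule out these decompositions by specialization. Very general quartics were treated in this way by Colliot-Th\'el\`ene--Pirutka \cite{CTP} in dimension 3 and by Totaro \cite{Tot} in dimension 4. In dimension 5, stable irrationality is due to Nicaise--Ottem \cite{NO}, and the statement on the diagonal to Pavic--Schreieder \cite{PS}.

For sixfolds, Ottem finds a singular quartic birational to a quadric bundle of Colliot-Th\'el\`ene--Ojanguren type \cite{CTO}. He obtains a nonzero unramified class from Arason's theorem and a case analysis of valuations, and concludes with a resolution of singularities and Schreieder's vanishing and specialization theorems \cite{Sch}. Following Hotchkiss's work in degree at least 5 \cite{Hot}, B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ} proved the theorem for quartics of every positive dimension. They degenerate quartics to quadric bundles over Segre varieties by a weighted rescaling, and apply a form of Schreieder's theorems based on alterations \cite{SchHyp}. Liang--Xu \cite{LX} extended this to characteristic 2.

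Our proof is organized around one equation. Put $g=1+xy+yz+zx$, let $t$ be a parameter, and consider the affine sixfold
\begin{equation}\label{eq:U}
U=\left\{u_0^2+xu_1^2+yu_2^2+xyu_3^2+z(tg)^2=xyz^2\right\}\subset\GG_m^3\times\AA^4,
\end{equation}
where $x,y,z$ are the coordinates on $\GG_m^3$. It has two useful features.

First, the left-hand side and $g$ are both values of the Pfister form of $x,y,z$. Over a complete discretely valued field where the symbol $(x,y,z)$ is nonzero, no cancellation can occur in these two sums. It follows in a few lines that the symbol vanishes at infinity along every curve in $U$, so it can be evaluated on $\CH_0(U)$ (Section~\ref{sec:bundle}).

Second, although the equation has degree 5, the only term of degree greater than 4 is $z(tg)^2$. On the quadric $\{w=g\}$ this term is the cubic $t^2zw^2$. Thus $U$ is an open subset of a double cover of a quadric branched along a quartic section, and such double covers are limits of quartics (Section~\ref{sec:quartic}). Specializing the class of a single point then proves Theorem~\ref{thm:main} (Section~\ref{sec:proof}).

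The argument needs no resolution or alteration, no vanishing theorem for unramified classes, and no theorem on the cohomology of function fields of quadrics. Its inputs are the standard facts stated in Section~\ref{sec:prelim}.

The contribution of this note is the choice of \eqref{eq:U} together with the quadric $\{w=g\}$. The techniques are borrowed. The equation is a variant of Schreieder's examples \cite{SchHyp}, which descend from \cite{CTO} and \cite{HPT}, and the use of $t$ to keep the symbol nonzero is also his. Anisotropy is used to compute valuations of sums in \cite[\S3]{Hot} and \cite[\S3]{BBPZ}. The evaluation on zero-cycles is Merkurjev's pairing \cite{Mer}, applied on an open variety. Specialization in non-proper families is used by Lange--Schreieder \cite{LS}, and \cite[\S3]{LX} develops general valuation criteria for affine varieties. The degeneration to a double cover goes back to Mori \cite{Mor} and was applied to rationality by Koll\'ar \cite{Kol} and Totaro \cite{Tot}. It can be seen as the simplest rescaling of the kind used in \cite{BBPZ}.

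\section{Preliminaries}\label{sec:prelim}
All fields in this section contain $\CC$, so $-1$ is a square. For a field $L$ we abbreviate the Galois cohomology group $H^r(L,\ZZ/2)$ to $H^r(L)$. The symbol $(a_1,\ldots,a_r)\in H^r(L)$ is the cup product of the classes of the $a_i$ in $H^1(L)=L^\times/(L^\times)^2$. Symbols are multilinear and symmetric, and they satisfy $(a,1-a)=0$ and $(a,a)=(a,-a)=0$.

A discrete valuation $\nu$ of $L$, normalized to have value group $\ZZ$ and with residue field $\kappa_\nu$, has a residue map $\partial_\nu\colon H^{r+1}(L)\to H^r(\kappa_\nu)$. This map factors through the cohomology of the completion $L_\nu$. For units $a_i$ and any $\varphi\in L^\times$ it satisfies
\begin{equation}\label{eq:residue}
\partial_\nu(a_1,\ldots,a_r,\varphi)=\nu(\varphi)\cdot(\bar a_1,\ldots,\bar a_r).
\end{equation}
We use three standard results.

\begin{enumerate}[(A)]
\item\label{reciprocity} {\em Reciprocity} \cite[Proposition~2.2 and Remark~2.5]{Ros}. Let $L$ be the function field of an integral curve over a field $E$, and let $\beta\in H^{r+1}(L)$. Then
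$$
\sum_\nu\cores_{\kappa_\nu/E}(\partial_\nu\beta)=0\quad\text{in }H^r(E).
$$
The sum runs over the discrete valuations of $L$ that are trivial on $E$, and $\cores$ denotes corestriction.

\item\label{trivial} {\em Zero-cycles} \cite[Proposition~1.4]{CTP}. Let $Y$ be a smooth, projective, geometrically integral variety over a field $k$, with a decomposition of the diagonal over $k$. Then $\deg\colon\CH_0(Y_F)\to\ZZ$ is an isomorphism for every field extension $F/k$.

\item\label{specialization} {\em Specialization} \cite[\S20.3]{Ful}. Let $\mathcal U$ be a flat separated scheme of finite type, not necessarily proper, over a discrete valuation ring with fraction field $F$ and residue field $E$. There is a homomorphism $\CH_0(\mathcal U_F)\to\CH_0(\mathcal U_E)$ that sends $[\mathcal P_F]$ to $[\mathcal P_E]$ for every section $\mathcal P$ of $\mathcal U$.
\end{enumerate}

The next lemma is classical (see \cite{EL} for the first part), and we include its proof. Given $a_1,\ldots,a_n\in L^\times$ and $I\subset\{1,\ldots,n\}$, put $a_I=\prod_{i\in I}a_i$. The quadratic form $\sum_Ia_IX_I^2$ in $2^n$ variables is the {\em Pfister form} of $a_1,\ldots,a_n$. We set $\nu(0)=\infty$.

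\begin{lemma}\label{lem:pfister}
Suppose that $(a_1,\ldots,a_n)\ne0$ in $H^n(L)$.
\begin{enumerate}[(i)]
\item\label{anisotropic} The Pfister form of $a_1,\ldots,a_n$ has no nontrivial zero over $L$.
\item\label{minimum} If $L$ is complete for a discrete valuation $\nu$, then for all $c_I\in L$,
$$
\nu\Bigl(\sum_Ia_Ic_I^2\Bigr)=\min_I\nu(a_Ic_I^2).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{anisotropic}: Let $q_m$ and $\sigma_m$ be the Pfister form and the symbol of $a_1,\ldots,a_m$, with $q_0=X^2$ and $\sigma_0=1$. We first show by induction that $\sigma_m\cup(d)=0$ for every nonzero value $d$ of $q_m$. This is clear for $m=0$. For $m\geq1$, write $d=d_1+a_md_2$, where $d_1,d_2$ are values of $q_{m-1}$. If $d_1d_2=0$, the claim follows from the induction hypothesis and $(a_m,a_m)=0$. Otherwise put $e=-a_md_2/d_1$, so that $1-e=d/d_1$. The induction hypothesis gives
$$
\sigma_{m-1}\cup(a_m,d)=\sigma_{m-1}\cup(e,1-e)=0.
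$$
Now suppose that $q_m$ has a nontrivial zero, with $m\le n$ minimal. Then $d_1+a_md_2=0$ for nonzero values $d_1,d_2$ of $q_{m-1}$. Hence $\sigma_m=\sigma_{m-1}\cup(-d_1/d_2)=0$, contrary to $\sigma_n\neq0$.

\ref{minimum}: Let $S$ be the sum and let $T=a_Jc_J^2$ be a term of least valuation. If $\nu(S)>\nu(T)$, then $1-S/T=\lambda^2$ for some $\lambda\in L^\times$, by Hensel's lemma. Replacing $c_J$ by $\lambda c_J$ turns the sum into $S+(\lambda^2-1)T=0$, contrary to \ref{anisotropic}.
\end{proof}

\section{An affine quadric bundle}\label{sec:bundle}
Fix an integer $N\geq1$ and indeterminates $a,b,c$. In this section $U$ is the scheme \eqref{eq:U} over the field
$$
E=\CC(a,b,c)((t^{1/N})).
$$
The following lemma is the main computation of the paper.

\begin{lemma}\label{lem:integral}
Let $L\supset E$ be complete for a discrete valuation $\nu$ that is trivial on $E$. Suppose that $x,y,z,u_0,\ldots,u_3$ are the coordinates of an $L$-point of $U$, and that $(x,y,z)\neq0$ in $H^3(L)$. Then $\nu(x)=\nu(y)=\nu(z)=0$ and $\nu(u_i)\geq0$ for all $i$.
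\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pfister}\ref{minimum}, each of the five terms on the left of \eqref{eq:U} has valuation at least $\nu(xyz^2)$. For the last term this says $2\nu(g)\geq\nu(xyz)$. Applying the same lemma to $g=1+xy+yz+zx$, we get
$$
\min\{0,\nu(xy),\nu(yz),\nu(zx)\}=\nu(g)\geq\tfrac12\nu(xyz).
$$
The right-hand side is the average of the four numbers on the left, so these numbers are all equal. Hence $\nu(x)=\nu(y)=\nu(z)=0$. The bounds on the other four terms now read $\nu(u_i)\geq0$.
\end{proof}

Let $P\in U(E)$ be the point with coordinates
$$
x=a,\quad y=b,\quad z=c,\quad u_0=u_1=u_2=0,\quad
u_3=c\sqrt{1-t^2\,\frac{(1+ab+bc+ca)^2}{abc}},
$$
where the square root is expanded as a power series in $t$.

\begin{proposition}\label{prop:nonzero}
The class of $P$ in $\CH_0(U)$ is nonzero.
\end{proposition}

\begin{proof}
Define a homomorphism $\theta$ from the group of zero-cycles on $U$ to $H^3(E)$ by setting, for each closed point $p$,
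$$
\theta(p)=\cores_{E(p)/E}\bigl(x(p),y(p),z(p)\bigr).
$$
Then $\theta(P)=(a,b,c)$. This class is nonzero: by \eqref{eq:residue}, taking successive residues of $(a,b,c,t^{1/N})$ with respect to $t^{1/N}$, $c$, $b$ and $a$ gives $1\in H^0(\CC)=\ZZ/2$.

It remains to show that $\theta(\divisor\varphi)=0$ for every closed integral curve $C\subset U$ and every $\varphi\in E(C)^\times$. We apply \ref{reciprocity} to $\beta=(x,y,z,\varphi)\in H^4(E(C))$. Let $\nu$ be a discrete valuation of $E(C)$ that is trivial on $E$.

Suppose that $\nu$ has no center on the affine curve $C$. Then one of the functions $x^{\pm1},y^{\pm1},z^{\pm1},u_i$ has negative valuation. By Lemma~\ref{lem:integral}, the symbol $(x,y,z)$ vanishes over the completion $E(C)_\nu$, so $\partial_\nu\beta=0$.

Suppose instead that $\nu$ is centered at $p\in C$. Then $x,y,z$ are units at $\nu$. Since restriction followed by corestriction is multiplication by the degree, \eqref{eq:residue} gives
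$$
\cores_{\kappa_\nu/E}(\partial_\nu\beta)=\nu(\varphi)\,[\kappa_\nu:E(p)]\,\theta(p).
$$
The integers $\nu(\varphi)[\kappa_\nu:E(p)]$, summed over all $\nu$ centered at $p$, give the coefficient of $p$ in $\divisor\varphi$ \cite[Example~1.2.3]{Ful}. So the sum in \ref{reciprocity} equals $\theta(\divisor\varphi)$, which is therefore zero.
\end{proof}

\section{Quartic sixfolds}\label{sec:quartic}
We now exhibit $U$ as a limit of open subsets of quartics. In the projective space of quartics in $\PP^7_\CC$, remove the countably many hypersurfaces defined over $\QQ$, and let $X$ be one of the remaining quartics. It is smooth, since the discriminant is defined over $\QQ$. Let $h\in\CC[x,y,z,w,u_1,u_2,u_3]$ be its equation in a standard affine chart. After multiplying $h$ by a suitable scalar, we may assume that its coefficients, one for each monomial of degree at most 4, are algebraically independent over $\QQ$.

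Let $s$ be a second parameter, and put
$$
k_N=\CC((t^{1/N}))((s^{1/N})),\qquad \Omega=\bigcup_{N\geq1}k_N.
$$
Let $Y\subset\PP^7_{k_1}$ be the quartic with affine equation
\begin{equation}\label{eq:Phi}
\Phi=(w-g)^2+s^2\bigl(xu_1^2+yu_2^2+xyu_3^2+t^2zw^2-xyz^2\bigr)+s^3h.
\end{equation}

\begin{lemma}\label{lem:generic}
There is an isomorphism of fields $\CC\to\Omega$ under which the base change of $X$ is $Y_\Omega$.
\end{lemma}

\begin{proof}
By Puiseux's theorem, if $K$ has characteristic zero, every finite extension of $K((s))$ embeds in $K'((s^{1/N}))$ for some $N$ and some finite extension $K'/K$. Applying this twice shows that $\Omega$ is an algebraic closure of $k_1$. It has the same cardinality as $\CC$.

Each coefficient of $\Phi$ is $s^3$ times the corresponding coefficient of $h$, plus an element of $\QQ[s,t]$. As $s,t$ are algebraically independent over $\CC$, the coefficients of $\Phi$ are algebraically independent over $\QQ(s,t)$, and so over $\QQ$. Extend the two lists of coefficients to transcendence bases of $\CC$ and of $\Omega$ over $\QQ$. A bijection between these bases that matches the two lists extends to the required isomorphism.
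\end{proof}

Over $k_1$, the substitution $w=g+su_0$ is an isomorphism between affine 7-spaces. It transforms \eqref{eq:Phi} into
\begin{equation}\label{eq:model}
s^{-2}\Phi=u_0^2+xu_1^2+yu_2^2+xyu_3^2+t^2z(g+su_0)^2-xyz^2+s\,h|_{w=g+su_0}.
\end{equation}
The right-hand side has coefficients in $\CC[s,t]$, and at $s=0$ it is the equation of $U$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ and $Y$ be as in Section~\ref{sec:quartic}, and suppose that $X$ has a decomposition of the diagonal. By Lemma~\ref{lem:generic}, the quartic $Y_\Omega$ is smooth and has one too. Choose a point $O\in Y(\Omega)$ on the hyperplane at infinity. The point $O$ and the decomposition involve finitely many elements of $\Omega$, so both are defined over $k_N$ for some $N$.

For this $N$, let $E$ be the field of Section~\ref{sec:bundle}. Let $R=E[[s^{1/N}]]$, and let $F\supset k_N$ be the fraction field of $R$. The right-hand side of \eqref{eq:model} defines a hypersurface $\mathcal U\subset(\GG_m^3\times\AA^4)_R$, flat over $R$. Its special fiber is $U$. Its generic fiber is the open subset $\{xyz\neq0\}$ of the affine part of $Y_F$, which does not contain $O$.

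The derivative of the equation of $U$ with respect to $u_3$ is $2xyu_3$, which is nonzero at $P$. By Hensel's lemma, $P$ lifts to a section $\mathcal P\in\mathcal U(R)$. By \ref{trivial}, we have $[\mathcal P_F]=[O]$ in $\CH_0(Y_F)$. Restricting to the open subset $\mathcal U_F$ gives $[\mathcal P_F]=0$ in $\CH_0(\mathcal U_F)$. Then \ref{specialization} gives $[P]=0$ in $\CH_0(U)$, which contradicts Proposition~\ref{prop:nonzero}.
\end{proof}

\begin{remark}
The same proof covers quartics of dimensions 4 to 8. For dimensions 5 and 4, delete one or both of the terms $xu_1^2$, $yu_2^2$ from \eqref{eq:U} and \eqref{eq:Phi}. For dimensions 7 and 8, add one or both of $xzu_4^2$, $yzu_5^2$ next to them, and let the new coordinates vanish at $P$. The left-hand side of \eqref{eq:U} is still a value of the Pfister form, and $\Phi$ is still a quartic. For higher dimensions, see \cite{BBPZ}.
\end{remark}

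\subsection*{AI disclosure}
The argument and the text were produced by Claude, an AI model. No computer algebra was used.

\begin{thebibliography}{99}

\bibitem{BBPZ} C.~B\"ohning, H.-C.~Graf von Bothmer, A.~Pirutka and Z.~Zhang, \emph{Stable irrationality of quartic hypersurfaces}, arXiv:2611.15702 (2026).

\bibitem{CTO} J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

\bibitem{CTP} J.-L.~Colliot-Th\'el\`ene and A.~Pirutka, \emph{Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 371--397.

\bibitem{EL} R.~Elman and T.~Y.~Lam, \emph{Pfister forms and $K$-theory of fields}, J. Algebra \textbf{23} (1972), 181--213.

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, Berlin, 1998.

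\bibitem{HPT} B.~Hassett, A.~Pirutka and Y.~Tschinkel, \emph{Stable rationality of quadric surface bundles over surfaces}, Acta Math. \textbf{220} (2018), 341--365.

\bibitem{Hot} J.~Hotchkiss, \emph{The rationality problem for hypersurfaces of degree at least five}, arXiv:2610.10509 (2026).

\bibitem{Kol} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. \textbf{8} (1995), 241--249.

\bibitem{LS} J.~Lange and S.~Schreieder, \emph{On the rationality problem for low degree hypersurfaces}, arXiv:2409.12834 (2024).

\bibitem{LX} J.~Liang and S.~Xu, \emph{Decompositions of the diagonal of complete intersections in products of projective spaces}, arXiv:2611.18966 (2026).

\bibitem{Mer} A.~Merkurjev, \emph{Unramified elements in cycle modules}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 51--64.

\bibitem{Mor} S.~Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

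\bibitem{NO} J.~Nicaise and J.~C.~Ottem, \emph{Tropical degenerations and stable rationality}, Duke Math. J. \textbf{171} (2022), 3023--3075.

\bibitem{Ott} J.~C.~Ottem, \emph{Very general quartic sixfolds are not stably rational}, arXiv:2609.10231 (2026).

\bibitem{PS} N.~Pavic and S.~Schreieder, \emph{The diagonal of quartic fivefolds}, Algebr. Geom. \textbf{10} (2023), 754--778.

\bibitem{Ros} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\bibitem{Sch} S.~Schreieder, \emph{On the rationality problem for quadric bundles}, Duke Math. J. \textbf{168} (2019), 187--223.

\bibitem{SchHyp} S.~Schreieder, \emph{Stably irrational hypersurfaces of small slopes}, J. Amer. Math. Soc. \textbf{32} (2019), 1171--1199.

\bibitem{Tot} B.~Totaro, \emph{Hypersurfaces that are not stably rational}, J. Amer. Math. Soc. \textbf{29} (2016), 883--891.

\bibitem{Voi} C.~Voisin, \emph{Unirational threefolds with no universal codimension 2 cycle}, Invent. Math. \textbf{201} (2015), 207--237.

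\end{thebibliography}

\end{document}
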